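\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Self-Interacting Dilatons, Free Fall\\[2mm] and Clocks near the Sun}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a massless dilaton, a free-fall test in Earth orbit fixes the largest
signal that clocks on a solar probe can see. We prove that, for static
spherical sources, the same ceiling holds beyond $1.5$ solar radii for every
convex potential, and for a class of nonlinear couplings which includes the
symmetron and the least-coupling dilaton. For a linear coupling and a potential
which is only monotone, it holds in the ground state beyond $7$ solar radii.
Inside $5.87$ solar radii it can then fail by an arbitrarily large factor.
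\end{abstract}

\section{Introduction}

Can two clocks carried close to the Sun reveal a scalar field that free-fall
experiments near the Earth have missed, when the self-interaction of that field
is unknown? We look for an answer which holds for whole classes of potentials,
and which is expressed in terms of measured quantities.

Damour \cite{D97} treated the case of a massless dilaton in the linear regime.
Clock signals and violations of the universality of free fall are then
proportional to one coupling strength. He found that clocks of stability
$10^{-17}$ would have to approach the Sun to a few solar radii to improve on
the free-fall limits of the time. Missions to six solar radii and to $0.1$~AU
have since been proposed \cite{missions}, and the free-fall limit is now set by
MICROSCOPE \cite{MIC}. Brzeminski et al.\ \cite{BCDFH} have extended the
comparison to a free massive field with the general linear couplings of
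\cite{DD}.

These comparisons use the linearity of the field equation. Energy conservation
ties a clock anomaly to a free-fall anomaly along the same path \cite{N75}, but
it does not relate the field of the Sun to that of the Earth. For nonlinear
fields, clock signals have been computed model by model \cite{LU,Elder,BMS},
and they can be large where free-fall tests are weak \cite{BMS}. It is familiar
from the thin-shell approximation that a body with a deeper Newtonian potential
is better screened \cite{KW,BDLW}, and there are potential-independent limits
on the cosmological effects of screened fields \cite{WHK}. We know of no
earlier inequality between the solar clock signal and the terrestrial free-fall
signal that is uniform in the potential.

We derive such an inequality here, with the optimal coefficient and without
linearization or thin-shell approximation. We also find where it stops being
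true: for non-convex potentials there is a critical distance, close to that at
which solar gravity equals terrestrial gravity on the MICROSCOPE orbit.

\section{Effective theory of a self-interacting dilaton}

We add a potential to the Lagrangian of \cite{D97} (with $c=1$):
\be
L_{\rm eff}=\frac{R}{16\pi G}-\frac{(\nabla\varphi)^2}{8\pi G}-V(\varphi)
+L_{\rm matter}\, .
\ee
Matter is taken to depend on $\varphi$ through a single small function
$a(\varphi)$, which vanishes at the ambient value $\varphi_0$. Masses and clock
frequencies vary as
\be
\delta\ln m_A=(1+k_A)\,a\, ,\qquad \delta\ln\nu_i=K_i\,a\, ,
\ee
with constant $k_A$ and $K_i$. This is automatic for linear couplings, and it
is the universality assumption of \cite{DP} for nonlinear ones. Neglecting the
$k_A$ in the source, a static weak field obeys
\be
\Delta\varphi=4\pi G\,[V'(\varphi)+\rho\,\alpha(\varphi)]\, ,\qquad
\alpha\equiv a'\, ,\quad \beta\equiv a''\, . \label{KG}
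\ee
Any uniform ambient medium is included in $V$, and $V'(\varphi_0)=0$. We choose
the sign of $\varphi$ so that $\alpha(\varphi_0)>0$, and consider fields in the
interval below $\varphi_0$ on which $\alpha>0$.

It is convenient to introduce
\be
\psi=\int_\varphi^{\varphi_0}\frac{d\varphi}{\alpha}\, ,\qquad \chi=-a\, ,
\qquad W=-4\pi G\,\frac{dV}{da}\, ,
\ee
and to regard $\alpha,\beta,\chi,W$ as continuous functions of $\psi$. Then
$d\chi=\alpha^2d\psi$ and $d\alpha=-\alpha\beta\,d\psi$. For a spherical body,
with $m(r)$ equal to $G$ times the mass inside $r$, Eq.~(\ref{KG}) becomes
\be
\psi'=-\frac{H}{r^2}\, ,\qquad
H'=m'-r^2\,W(\psi)-\beta(\psi)\,\frac{H^2}{r^2}\, ,\qquad H(0)=0\, .
\label{rad}
\ee
The function $H$ is the scalar charge inside $r$. When $W=\beta=0$ one has
$H=m$, and $\psi$ is the Newtonian potential $U>0$.

We consider two classes of theories.
\begin{itemize}
\item The {\it convex class}: $W$ and $\beta$ are nonnegative, nondecreasing
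functions of $\psi$. The condition on $W$ says that $V$ is a convex function
of $a$.
\item The {\it monotone class}: $\beta=0$ and $W\ge0$. The coupling is linear,
and $V$ is only required not to decrease as matter displaces the field.
\end{itemize}
The convex class contains every linearly coupled field with a convex potential,
in particular the massive field and the chameleon \cite{KW}. With a quadratic
coupling it contains the least-coupling dilaton ($V=0$) \cite{DP}, its version
with an exponential potential \cite{BBDS}, and the symmetron \cite{HK}, whose
potential is convex in $\varphi^2$. It also contains the periodic model
$V\propto-\cos\theta$, $a\propto\sin\theta$ of \cite{BMS}, for which
$W\propto\tan|\theta|$ and $\beta\propto\sin|\theta|$. In both classes
$H\le m$, and $H$ is nonincreasing outside matter.

We measure lengths in units of the MICROSCOPE orbital radius $r_M=7081$~km, and
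masses in Earth masses. We measure $U$, $\psi$ and $\chi$ in units of
\be
U_M=GM_E/r_M=6.26\times10^{-10}\, ,
\ee
absorbing constant factors into $W$ and $\beta$. The terrestrial radius, solar
radius, solar mass and Earth--Sun distance are then
\be
R_E=0.8997\, ,\quad R_S=98.25\, ,\quad \Lambda=332946\, ,\quad D=21127\, .
\ee
We need only two facts about the interiors: the densities do not increase
outward, and that of the Earth is at most $13.1\ {\rm g\,cm^{-3}}$
\cite{PREM}. Inside the respective bodies they give
\be
(r/R_E)^3\le m_E(r)\le (r/0.67)^3\, ,\qquad m_S(r)\ge\Lambda\,(r/R_S)^3\, .
\label{prof}
\ee

Throughout, the solar and terrestrial fields $\psi_S$ and $\psi_E$ are regular,
nonnegative, nonincreasing solutions of (\ref{rad}). The solar field tends to
zero at infinity. The terrestrial field is followed out to a radius $L$, with
$1\le L\le\infty$, at which
\be
\psi_E(L)\le\psi_S(D)\, . \label{junc}
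\ee
This covers an isolated Earth, and also an Earth whose background value is
shifted by the Sun. We do not superpose the two fields. We do neglect
departures from spherical symmetry around each body, gas outside the bodies,
and any cosmological drift. Clocks and test masses are treated as probes.

The E\"otv\"os parameter measured at $r=1$ is, to first order in the scalar
force,
\be
\eta_{AB}=(k_A-k_B)\,\bar\alpha^2\, ,\qquad
\bar\alpha^2\equiv\alpha_M^2\,q\, ,\qquad q\equiv H_E(1)\in[0,1]\, .
\label{eta}
\ee
Here and below the index $M$ on a function of the field denotes its value at
$\psi_M\equiv\psi_E(1)$. The measurable quantity $\bar\alpha^2$ generalizes the
$\alpha_{\rm had}^2$ of \cite{D97}. The result of \cite{MIC},
\be
\eta_{\rm Ti\,Pt}=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]
\times10^{-15}\, ,
\ee
gives $|\eta|\le7\times10^{-15}$ at two standard deviations.

\section{Clock experiments and convex potentials}

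When two clocks travel together from heliocentric distance $D$ to $r$, the
logarithm of their frequency ratio changes by
$-(K_1-K_2)[\chi_S(r)-\chi_S(D)]$, where $\chi_S=\chi(\psi_S)$. For a massless,
linearly coupled dilaton the bracket equals $\bar\alpha^2[U_S(r)-U_S(D)]$. Our
first result is that, up to a small additive term, no theory of the convex
class gives more.

\begin{theorem}
In the convex class, for $1.5\,R_S\le r\le D$,
\be
H_S(r)\le\Lambda\,q \label{charge}
\ee
and
\be
0\le\chi_S(r)-\chi_S(D)\le
\bar\alpha^2\left[U_S(r)-U_S(D)+\tfrac{11}{2}\,U_M\right] . \label{main}
\ee
\end{theorem}

Inequality (\ref{charge}) says that the Sun never has more scalar charge per
unit mass than the Earth. It is saturated by the massless dilaton. It holds
because the Sun has both a deeper potential and a lower mean density than the
Earth. The following lemma exploits this by combining a rescaling with a
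comparison of mass concentrations, a notion we borrow from symmetrization
theory \cite{TV}.

\begin{lemma}
Let $\lambda=R_S/0.67$. In the convex class, $\psi_S(\lambda)\ge\psi_M$ implies
$H_S(\lambda)\le\Lambda q$.
\end{lemma}

\begin{proof}
Since $\lambda\simeq146.6$, we have $\lambda\le\Lambda\le\lambda^3$. By
(\ref{prof}), $m_S(\lambda r)/\Lambda\ge m_E(r)$ for $r\le1$, with equality at
$r=1$. Put
\[
h(r)=H_S(\lambda r)/\Lambda\, ,\qquad \tilde\psi(r)=\psi_S(\lambda r)\, ,
\]
so that $\tilde\psi'=-(\Lambda/\lambda)\,h/r^2$. Suppose that
$\delta\equiv h(1)-q>0$. Integrating (\ref{rad}) inward for the two bodies and
subtracting gives
\begin{align}
h(r)-H_E(r)={}&\delta+\left[\frac{m_S(\lambda r)}{\Lambda}-m_E(r)\right]
+\int_r^1\left[\frac{\lambda^3}{\Lambda}W(\tilde\psi)-W(\psi_E)\right]s^2ds
\nonumber\\
&+\int_r^1\left[\frac{\Lambda}{\lambda}\beta(\tilde\psi)\,h^2
-\beta(\psi_E)\,H_E^2\right]\frac{ds}{s^2}\, . \label{diff}
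\end{align}
Let $(r_*,1]$ be the largest interval ending at $1$ on which $h>H_E$. There
$h>H_E\ge0$, so $\tilde\psi$ grows inward faster than $\psi_E$, and hence
$\tilde\psi\ge\psi_E$. All three brackets in (\ref{diff}) are therefore
nonnegative, and $h-H_E\ge\delta$ on $[r_*,1]$. This forces $r_*=0$, and
contradicts $h(0)=H_E(0)=0$.
\end{proof}

The part of the solar field lying below the level $\psi_M$ is controlled by the
depth of the Earth's own scalar well.

\begin{lemma}
In both classes $\psi_M-\psi_S(D)\le q$. In the convex class one also has
$\chi_M-\chi_S(D)\le\frac{11}{2}\bar\alpha^2$.
\end{lemma}

\begin{proof}
By (\ref{junc}) we may replace $\psi_S(D)$ by $\psi_E(L)$. The first claim then
follows by integrating $-\psi_E'\le q/r^2$ from $1$ to $L$.

For the second, let $u=\int_0^\psi\alpha\,d\psi$, so that $d\chi/du=\alpha$ and
$d\alpha/du=-\beta$. Outside the Earth, $F\equiv-r^2u'=\alpha H_E$ satisfies
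$F'=-r^2\alpha W\le0$. With $F_1=\alpha_Mq$, this gives
\[
u_M-u(L)\le F_1\, ,\qquad u(R_E)-u_M\ge(R_E^{-1}-1)F_1\ge F_1/9\, .
\]
As $\beta$ is nondecreasing, $\alpha$ is concave in $u$, and
$\alpha\le\alpha_M-\beta_M(u-u_M)$. Positivity of $\alpha$ at the ground
implies $\beta_MF_1\le9\alpha_M$. Integrating the same linear bound from $u(L)$
to $u_M$ yields
\[
\chi_M-\chi(\psi_E(L))\le\alpha_MF_1+\tfrac12\beta_MF_1^2
\le\tfrac{11}{2}\,\alpha_M^2\,q\, . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
Note that $R_S<\lambda<1.5R_S$. If $\psi_S(\lambda)\ge\psi_M$, Lemma 1 and the
monotonicity of $H_S$ give (\ref{charge}). Otherwise, by Lemma 2,
\[
H_S(r)\left(\frac1\lambda-\frac1r\right)\le\psi_S(\lambda)-\psi_S(D)\le q\, .
\]
For $r\ge1.5R_S$ this gives $H_S(r)\le300\,R_S\,q\le\Lambda q$.

To obtain (\ref{main}), integrate $-\chi_S'=\alpha^2H_S/r^2$ from $r$ to $D$.
Where $\psi_S\ge\psi_M$ we have $\alpha\le\alpha_M$, so by (\ref{charge}) this
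part of the path contributes at most $\bar\alpha^2\Lambda(1/r-1/D)$. By Lemma 2
the rest contributes at most $\frac{11}{2}\bar\alpha^2$.
\end{proof}

The proof uses only $300R_S\le\Lambda\le\lambda^3$. If the composition of the
Sun makes its coupling per unit mass $f$ times that of the Earth, the theorem
therefore still holds for $0.1\le f\le9$, with $\Lambda$ and $U_S$ multiplied
by $f$.

We can now compare the two kinds of experiment. Since
$\frac{11}{2}U_M=3.4\times10^{-9}$ is smaller than $U_S(D)=9.9\times10^{-9}$,
Eqs.~(\ref{eta}) and (\ref{main}) give, in ordinary units,
\be
\left|\delta\ln\frac{\nu_1}{\nu_2}\right|\le
\left|\frac{K_1-K_2}{k_A-k_B}\right|\,|\eta_{AB}|\;\frac{GM_S}{r}\, .
\label{obs}
\ee
Neither the potential, nor the range, nor the bare strength of the coupling
appears in (\ref{obs}).

Suppose, as in the model of \cite{D97,DP}, that the composition dependence is
dominated by electromagnetic energy. Writing $\delta\ln e^2=K_e\,a$, one has
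$|k_{\rm Pt}-k_{\rm Ti}|\simeq1.94\times10^{-3}\,|K_e|$ for the MICROSCOPE
alloys \cite{DD,BMS}. The change of the fine-structure constant along the
journey then obeys
\be
|\delta\ln e^2|\le7.7\times10^{-18}\;\frac{R_S}{r}\, . \label{num}
\ee
This is about $2\times10^{-18}$ at four solar radii and $4\times10^{-19}$ at
$0.1$~AU. The probe considered in \cite{D97}, with stability $10^{-17}$ and
sensitivity to $e^2$ of order one, would thus fall short in every such theory
of the convex class. Better clocks, notably a nuclear clock with its much
larger sensitivity \cite{F06}, can go below (\ref{num}). But a convex
self-interaction never relaxes the precision they need.

\section{Clock experiments and non-convex potentials}

In the monotone class the comparison (\ref{diff}) fails, since $W$ may be small
at large $\psi$. The field equation may also have several solutions. We shall
assume that the terrestrial field is in its ground state, in the following
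sense. Put $z=\psi_E-\psi_M$ and
\be
P(s)=2\int_{\psi_M}^{\psi_M+s}W\,d\psi\, ,
\ee
which is a nondecreasing function. We require that $z$ minimize
\be
E[w]=\frac12\int_0^1\left[w'^2+P(w)\right]r^2dr-\int_0^1w\,dm_E \label{en}
\ee
among radial functions $w\ge0$ with $w(1)=0$. No such assumption is needed for
the Sun.

\begin{theorem}
In the monotone class, if the terrestrial field is in its ground state, then
(\ref{main}), and hence (\ref{obs}), holds for $7R_S\le r\le D$.
\end{theorem}

The idea is that a small terrestrial charge requires the potential to rise both
high enough and quickly enough. The solar field must cross the same rise, and
this confines it. To make the first point precise, write $m=m_E$ and let
$N(r)=\int_r^1m\,ds/s^2$. From (\ref{prof}),
\be
N_0\equiv N(0)=\int\Big(\frac1r-1\Big)dm\le\frac54\, ,\qquad
\int N\,dm=\int_0^1\frac{m^2}{r^2}\,dr\ge\frac{6}{5R_E}-1\ge\frac13\, .
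\label{N}
\ee
Define also\footnote{The proofs of Lemma 3 and Theorem 2 use only
$H_E(1)\le q\le1$. If $H_E(1)=0$, apply them with a small $q>0$ and let
$q\to0$.}
\be
T(s)=\int_0^s\frac{ds'}{\sqrt{q^2+P(s')}}\, .
\ee

\begin{lemma}
Under the assumptions of Theorem 2,
\be
P(N_0)\ge0.614\,(1-q)^2\, ,\qquad T(N_0)\le13.4\, . \label{PT}
\ee
\end{lemma}

\begin{proof}
Let $B=m-H_E=\int_0^rs^2W\,ds$. It is nondecreasing, and $B_1\equiv B(1)$ lies
in $[1-q,1]$. Up to a constant,
\[
2E[w]=\int_0^1\left[\frac{(r^2w'+m)^2}{r^2}+r^2P(w)\right]dr\, .
\]
The inequality $E[z]\le E[N]$ and an integration by parts give
\[
\frac{P(N_0)}{3}\ge\int_0^1\left[\frac{B^2}{r^2}+r^2P(z)\right]dr
=\int_0^1\frac{B^2}{r^2}\,dr+\frac23\int\frac{H_E}{r}\,dB\, .
\]
Now $H_E/r\ge H_E\ge B_1m-B$. Integrating by parts again, and then minimizing
pointwise over $B$, we find
\[
\frac{P(N_0)}{3}\ge\frac{B_1^2}{3}
+\int_0^1\left[\frac{B^2}{r^2}-\frac23B_1B\,m'\right]dr
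\ge\frac{B_1^2}{3}\left[1-\frac13\int_0^1r^2m'^2dr\right] .
\]
A nonincreasing density has $rm'\le3m$ and $r\le R_E\,m^{1/3}$ inside the body.
The last integral is thus at most $3R_E\int m^{4/3}dm=9R_E/7$. Since
$1-3R_E/7>0.614$, the first bound follows.

For the second, note that for $r\le1$
\[
\left[H_E^2-P(z)\right]'=2H_E\,m'+2H_E\,W\,(r^{-2}-r^2)\ge0\, .
\]
Hence $H_E^2\le q^2+P(z)$. In the variable $t=1/r-1$ we have $dz/dt=H_E$, and
therefore $T(z)\le t$.

Fix $0<\theta<1$, and set $s=\theta N_0$ and $v=\max(\theta N-z,0)$. We claim
that
\[
v\ge\theta N-\frac{s\,t}{T(s)}\, .
\]
Where $z\le s$, the concavity of $T$ gives $z\le sT(z)/T(s)\le st/T(s)$. Where
$z>s$, we have $t>T(s)$ and the right side is negative. This proves the claim,
and (\ref{N}) then gives
\be
\int v\,dm\ge\theta\left[\frac13-\frac{N_0^2}{T(s)}\right] . \label{v1}
\ee

Next use $w=z+v$ as a trial function. Where $v>0$ we have $w=\theta N$, so that
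$\frac12(w'^2-z'^2)\le\theta N'v'$ and $P(w)-P(z)\le P(s)$. Also
$\int r^2N'v'\,dr=\int v\,dm$. Thus $E[w]\ge E[z]$ implies
\be
(1-\theta)\int v\,dm\le P(s)/6\, . \label{v2}
\ee
By (\ref{v1}) and (\ref{v2}), $P(\theta N_0)\ge\theta(1-\theta)$ as soon as
$T(\theta N_0)\ge75/8$. Consequently
\[
T(N_0)\le\frac{75}{8}+\int_0^1\frac{N_0\,d\theta}{\sqrt{\theta(1-\theta)}}
\le\frac{75}{8}+\frac{5\pi}{4}<13.4\, . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Here $\alpha$ is constant and $\chi=\alpha^2\psi$. Let $Y=\psi_S-\psi_S(D)$.
Outside the Sun $Y$ is a convex function of $1/r$, because $H_S$ is
nonincreasing. The right side of (\ref{main}) is affine in $1/r$, and
(\ref{main}) holds at $r=D$. It is therefore enough to check it at
$r_2=7R_S\simeq687.7$. There
\[
\Lambda/r_2\simeq484.1\, ,\qquad X\equiv\Lambda/r_2-\Lambda/D\simeq468.4\, ,
\]
so it suffices to prove $Y(r_2)\le473\,q$.

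Put $y=\psi_S-\psi_M$ and $g=-y'\le\Lambda/r^2$. By Lemma 2, $Y\le y+q$.
Outside matter, (\ref{rad}) gives the friction identity familiar from vacuum
bubbles \cite{C77},
\be
\left[g^2-P(y)\right]'=-4g^2/r\le0\, . \label{fric}
\ee
The bracket tends to $-P(-\psi_M)\ge0$ at infinity, so $g^2\ge P(y)$ for all
$r\ge R_S$.

Let $r_a$ be the smallest radius $r\ge R_S$ at which $y\le N_0$. Either
$r_a=R_S$, or $y(r_a)=N_0$ and $\Lambda^2/r_a^4\ge P(N_0)$. In both cases
(\ref{PT}) gives, for $q<1$,
\be
r_a\le652/\sqrt{1-q}\, . \label{ra}
\ee
We distinguish three ranges of $q$.

(i) If $q\ge0.995$, then $H_S\le\Lambda$ gives $Y(r_2)\le X<473\,q$.

(ii) If $0.01\le q\le0.995$, then by (\ref{ra})
\[
y(r_2)\le N_0+\max\Big(0,\frac{\Lambda}{r_2}-\frac{\Lambda}{r_a}\Big)
\le\max\Big(\frac54\, ,\;486-510\sqrt{1-q}\Big)\, .
\]
The last expression is convex in $q$. It equals $5/4$ at $q=0.01$ and is below
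$450$ at $q=0.995$. It is thus below $472\,q$ at both ends of the range, and
hence throughout. So $Y(r_2)\le473\,q$.

(iii) If $q\le0.01$, then $r_a<656$. Let $r_b$ be the first radius $r\ge r_a$
at which $y\le0$ or $g\le q/2$. Between $r_a$ and $r_b$ we have
$0\le y\le N_0$ and $q^2+P(y)\le5g^2$. Hence
\[
r_b-r_a=\int_{y(r_b)}^{y(r_a)}\frac{dy}{g}\le\sqrt5\;T(N_0)<30\, ,
\]
and $r_b<686<r_2$. If $y(r_b)\le0$, then $Y(r_2)\le q$. Otherwise
$g(r_b)\le q/2$, so that $H_S\le qr_b^2/2<q\Lambda$ beyond $r_b$, and
$Y(r_2)\le qX$.
\end{proof}

The distance $7R_S$ cannot be reduced by much. To see this, take a linear
coupling and the plateau potential
\be
Q(\psi)\equiv2\int_0^\psi W\,d\psi=
\begin{cases}
g_*^2\,\sin^2(\pi\psi/2\epsilon)\, , & |\psi|\le\epsilon\, ,\\
g_*^2\, , & |\psi|\ge\epsilon\, ,
\end{cases}
\label{plat}
\ee
with $1.001\le g_*\le2$. It belongs to the monotone class. Each isolated body
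has a ground state, since the energy is coercive and weakly lower
semicontinuous. By symmetric rearrangement, this state can be taken nonnegative
and nonincreasing. All the assumptions of Theorem 2 can thus be met.

For small $\epsilon$ the Sun carries a bubble, whose wall sits where the
Newtonian acceleration equals $g_*$. This is the free-boundary condition of
\cite{AC}. Bubbles around stars, formed by a different mechanism, were studied
in \cite{bubbles}.

\begin{theorem}
For the potential (\ref{plat}), let $\psi_S$ be a ground state, and let
$r_w=(\Lambda/g_*)^{1/2}$. As $\epsilon\to0$ at fixed $\alpha$,
\be
\bar\alpha^2\to0\, ,\qquad
\chi_S(r)-\chi_S(D)\to\alpha^2\,[U_S(r)-U_S(r_w)]\quad(R_S\le r<r_w)\, .
\label{lim}
\ee
For $g_*=1.001$ one has $r_w>5.87R_S$. Hence, for $R_S\le r\le5.87R_S$, no
multiple of $\bar\alpha^2$ bounds the clock signal throughout the monotone
class.
\end{theorem}

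\begin{proof}
Applying (\ref{fric}) outside the Sun gives
$Q(\psi_S(D))\le\Lambda^2/D^4<10^{-6}$. Applying it outside the Earth, with
(\ref{junc}), gives
\be
Q(\psi_E(r))\le r^{-4}+10^{-6}\, . \label{QE}
\ee
The right side is below $g_*^2$ on an interval $[r_e,1]$, with $r_e<1$
independent of $\epsilon$. There $\psi_E<\epsilon$. It follows that
$q\,(1/r_e-1)\le\epsilon$, and $\bar\alpha^2\to0$.

For the Sun, let $g_N=m_S/r^2$ and
$\Phi(s)=\frac12\int_0^s(g_N^2-g_*^2)\,r^2dr$. The energy is
\[
\frac12\int_0^\infty\left[w'^2+2g_Nw'+Q(w)\right]r^2dr\, .
\]
The trial function $w=\max(U_S-U_S(r_w),0)$ has energy at most $-\Phi(r_w)$.
Let $r_\epsilon$ be the radius of the ball on which $\psi_S\ge\epsilon$, taken
as zero if there is none. The exterior of this ball contributes at least
$\int_{r_\epsilon}^\infty m_S\psi_S'\,dr\ge-\Lambda\epsilon$ to the energy of
$\psi_S$. Minimality then gives
\be
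\frac12\int_0^{r_\epsilon}(\psi_S'+g_N)^2r^2dr+\Phi(r_w)-\Phi(r_\epsilon)
\le\Lambda\epsilon\, . \label{gam}
\ee
Inside the Sun $g_N\ge34\,r/R_S$, by (\ref{prof}). Hence $\Phi$ increases
strictly on $[R_S/10,r_w]$, and $\Phi(s)<\Phi(R_S)$ for $s\le R_S/10$. Beyond
$r_w$ it decreases strictly to $-\infty$. So $r_w$ is its only global maximum,
and (\ref{gam}) implies $r_\epsilon\to r_w$. Finally, (\ref{gam}) and the
Cauchy--Schwarz inequality give, for $r<r_\epsilon$,
\[
\left|\psi_S(r)-\epsilon-U_S(r)+U_S(r_\epsilon)\right|
\le(2\Lambda\epsilon/r)^{1/2}\, .
\]
Since $0\le\psi_S(D)<\epsilon$, this proves (\ref{lim}).
\end{proof}

As an illustration take $g_*=1.25$, which slightly exceeds the surface gravity
$R_E^{-2}$ of the Earth. By (\ref{QE}), $\psi_E<\epsilon$ down to the ground.
As $\epsilon\to0$, the scalar force of the Earth then vanishes at every fixed
altitude, and so does that of the Sun at $1$~AU. Yet $r_w=5.25R_S$, and a probe
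at four solar radii finds $\chi$ changed by $1.3\times10^{-7}\,\alpha^2$.
Short-range laboratory tests, solar structure and the giant planets may limit
$\alpha$ in such a model. We have not analyzed those limits.

\section{Conclusions}

Our results, and their limits, are as follows.
\begin{itemize}
\item The relation between clock and free-fall signals found in \cite{D97} for
a massless dilaton is the extreme case of an inequality, Eq.~(\ref{obs}). This
inequality holds beyond $1.5$ solar radii in the whole convex class, which
includes massive, chameleon, symmetron, least-coupling and periodic models.

\item If electromagnetic energy dominates the composition dependence,
MICROSCOPE limits the fractional change of the fine-structure constant on a
solar probe to $7.7\times10^{-18}R_S/r$ in all these theories.

\item For a linear coupling and an arbitrary monotone potential, the inequality
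holds in the ground state beyond $7$ solar radii. Inside $5.87$ solar radii no
inequality of this type exists. We have not located the transition within this
interval.

\item The choice of perihelion therefore matters in a way that the linear
theory does not show. A probe at ten solar radii must beat the massless
ceiling to find any field in either class. A probe at four solar radii can
detect fields which escape an Earth-orbiting free-fall test of any given
precision.

\item The theorems concern one canonical field and static spherical sources.
Their use with MICROSCOPE data requires that the satellite not screen the
field, which fails at strong coupling \cite{PB,BMS}. The bound weakens if
$k_{\rm Ti}-k_{\rm Pt}$ is accidentally small. It does not restrict the field
below the MICROSCOPE orbit, and so leaves room for the laboratory and
ground-to-space comparisons proposed in \cite{LU,BMS}.
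\end{itemize}

\end{document}
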